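\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\otimes}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The arithmetic rank of varieties of hypermatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a non-empty closed set of $n_1\times\cdots\times n_d$ hypermatrices that is stable under changes of bases. It can always be defined by $N=n_1\cdots n_d$ equations. We prove that this is optimal up to an additive constant: if $Z$ satisfies a non-zero equation of degree $\delta$ and all $n_i$ are large, then at least $N-c$ equations are needed, where $c$ depends only on $d$ and $\delta$. This holds over every algebraically closed field, and over $\C$ the constant is polynomial in $\delta$. Up to the value of the constant, it extends the theorem of Bruns and Schw\"anzl on determinantal varieties to secant varieties, slice rank loci, orbit closures, and every other closed tensor property. For complex three-way hypermatrices no condition on the format is needed if $Z$ is cut out in degree $\delta$. We also prove bounds of the same shape for the local cohomological dimension of all invariant subvarieties of $a\times b\times n$ hypermatrices with $a,b$ fixed, and of secant varieties of Segre products.
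\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The only closed sets of matrices that are stable under row and column operations are the determinantal varieties. Hypermatrices have many more such sets, and finding their equations is a basic problem in the geometry of tensors and in algebraic complexity. The degrees of the equations are known to be bounded: a closed property of tensors that is preserved by linear maps can be tested by polynomials whose degree does not depend on the size of the tensor \cite{DK,Dra}. This article is about how many equations are needed.

The least number of polynomials with zero set $Z\subset\mathbb{A}^N$ is the \emph{arithmetic rank} $\ara(Z)$. Bounding it from below is one of the classical uses of local cohomology. If $S$ is the polynomial ring and $\lcd(Z)$ is the largest $j$ with $H^j_Z(S)\neq 0$, then
\[
\codim Z\leq \lcd(Z)\leq \ara(Z)\leq N .
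\]
For a cone cut out in degree $\delta$, the upper bound comes from taking $N$ general forms of degree $\delta$ in its ideal.

Bruns and Schw\"anzl \cite{BS} proved that the $m\times n$ matrices of rank less than $t$ have arithmetic rank $mn-t^2+1$. In characteristic zero the local cohomology modules in this case were determined by Raicu and Weyman \cite{RW}. Arithmetic ranks have also been computed for symmetric and alternating matrices \cite{Bar}, for certain Segre products \cite{Var}, and for the classical nullcones \cite{JPSW,BMM}. The local cohomological dimension is known for secant varieties of lines and for higher secant varieties of curves, in sufficiently positive embeddings \cite{OR,CDOR}. For hypermatrices, L\H{o}rincz and Perlman \cite{LP} determined the local cohomology with support in each orbit closure of format $2\times2\times n$. Their results show that for $n\geq4$ every proper orbit closure has local cohomological dimension $4n-c$, with $c\in\{0,3,8,10,11,15\}$.

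Each of these results uses a detailed description of the variety, such as a list of orbits, a resolution of singularities, or a ring of invariants. For most varieties of hypermatrices no such description exists. We show that the lower bound ``ambient dimension minus a constant'' for the arithmetic rank nevertheless holds for all of them, once the format is large.

\medskip

Our setting is as follows. Let $d\geq2$, and let $V_1,\dots,V_d$ be vector spaces of dimensions $n_1,\dots,n_d$ over an algebraically closed field $\Bbbk$. Outside Sections \ref{sec:prelim} and \ref{sec:anychar} we take $\Bbbk=\C$. Put
\[
V=V_1\oo\cdots\oo V_d,\qquad N=n_1\cdots n_d,\qquad \GL=\GL(V_1)\times\cdots\times\GL(V_d),\qquad S=\Bbbk[V].
\]
A \emph{variety of hypermatrices} is a closed $\GL$-stable subset $Z$ with $\emptyset\neq Z\neq V$. It may be reducible and may have infinitely many orbits. By density it is stable under $\prod_i\End(V_i)$, so it is a cone containing $0$. The main examples, whenever they are proper subsets, are the following.
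\begin{itemize}
\item The secant variety $\sigma_r$, which is the closure of the set of tensors of rank $\leq r$.
\item The tensors of \emph{slice rank} $\leq r$. These are the elements of $\sum_i V_1\oo\cdots\oo A_i\oo\cdots\oo V_d$ for some subspaces $A_i\subset V_i$ with $\sum_i\dim A_i\leq r$.
\item The tensors of \emph{geometric rank} $\leq r$ \cite{KMZ}. The geometric rank of $T$ is the codimension in $V_2^*\times\cdots\times V_d^*$ of the set where $T(-,y_2,\dots,y_d)=0$.
\item The closure of any orbit.
\end{itemize}
We say that $Z$ \emph{omits a hypermatrix of size $m$} if $V_1'\oo\cdots\oo V_d'\not\subset Z$ for some, and then for all, $m$-dimensional subspaces $V_i'\subset V_i$. If $Z$ satisfies a non-zero equation of degree $\delta\leq\min_i n_i$, this holds with $m=\delta$ (Lemma \ref{lem:degree}). Our main result is that there is a constant $c=c(d,m)$ such that every $Z$ that omits a hypermatrix of size $m$ satisfies
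\begin{equation}\label{eq:main}
N-c\ \leq\ \ara(Z)\ \leq\ N\qquad\text{whenever } n_1,\dots,n_d\geq c .
\end{equation}
Thus no choice of equations, of any degrees, improves on general linear combinations by more than a constant. For example, in format $n\times n\times n$ with $r\geq2$ and $n\geq4r^2$, we obtain $\ara(\sigma_r)\geq n^3-4r^2$. The codimension of $\sigma_r$ is $n^3-r(3n-2)$.

The proof uses the fact that scalar matrices with product $1$ act trivially on $V$. Because of this, the group $(\mathbb{Z}/p)^2$ can act linearly on $V$ while acting only projectively on the factors $V_i$. We cut $Z\setminus\{0\}$ into a bounded number of pieces, on each of which a certain non-nilpotent cohomology class of this group vanishes. This forces $Z$ to have mod $p$ cohomology with compact support in a bounded degree.

\subsection*{Summary of results and organization}
Section \ref{sec:prelim} contains the cohomological tools.

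\smallskip

In Section \ref{sec:abn} we prove that every variety of $a\times b\times n$ hypermatrices has local cohomological dimension at least $abn-a^2b^2+1$, and we describe its top local cohomology modules for large $n$ (Theorem \ref{thm:abn}). The bound is sharp. For $a=b=2$ it is the bound $4n-15$ visible in \cite{LP}.

\smallskip

In Section \ref{sec:complex} we prove \eqref{eq:main} over $\C$ with $c$ polynomial in $m$ (Theorem \ref{thm:main}). For varieties cut out in bounded degree we allow two of the sides to be short, and for $d=3$ we cover all formats.

\smallskip

In Section \ref{sec:anychar} we prove \eqref{eq:main} in every characteristic, with a larger constant (Theorem \ref{thm:anychar}).

\smallskip

In Section \ref{sec:secant} we show that in large formats $\lcd(\sigma_r)=N-c$, for a constant $c\leq6dr^2$ (Theorem \ref{thm:secant}). We do not know whether $\lcd$ can replace $\ara$ in \eqref{eq:main} for every complex variety of hypermatrices.

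\section{Preliminaries}\label{sec:prelim}

Unless other coefficients are indicated, cohomology means \'etale cohomology with coefficients in $\F_p$, for a prime $p$ invertible in $\Bbbk$. We fix a primitive $p$-th root of unity $\zeta$ and omit Tate twists. When $\Bbbk=\C$ we may use the classical topology instead. In that case ``space'' may mean a locally compact semialgebraic set, and vector bundles may be topological. A \emph{filtration of length $K$} of a space $X$ is a chain of closed subsets $\emptyset=X_0\subset\cdots\subset X_K=X$. Its \emph{layers} are the sets $X_i\setminus X_{i-1}$.

\subsection{Cohomology and the number of equations}
The following criterion is standard \cite{New,BS}.

\begin{lemma}\label{lem:criterion}
Let $Z\subsetneq\mathbb{A}^N$ be closed. If $H^i_c(Z)\neq0$, then $\ara(Z)\geq N-i$. If $\Bbbk=\C$ and $H^i_c(Z;\C)\neq0$, then $\lcd(Z)\geq N-i$.
\end{lemma}

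\begin{proof}
Let $X$ be the complement of $Z$. Since $i<2N$, we have $H^i_c(\mathbb{A}^N)=0$, so $H^{i+1}_c(X)\neq0$. Poincar\'e duality gives $H^{2N-i-1}(X)\neq0$. On the other hand, $X$ is covered by $\ara(Z)$ affine open sets. Artin vanishing and the Mayer--Vietoris sequence give $H^j(X)=0$ for $j\geq N+\ara(Z)$. For the second assertion, note that $H^b(X,\mc{O}_X)=0$ for $b\geq\lcd(Z)$. The algebraic de Rham complex of $X$ consists of free sheaves, so $H^j(X;\C)=0$ for $j\geq N+\lcd(Z)$.
\end{proof}

Let $E=H^N_{\{0\}}(S)$. The next lemma is a special case of the argument of Ogus \cite{Ogu}.

\begin{lemma}\label{lem:top}
Let $Z$ be a variety of hypermatrices over $\C$. For $i<\max_k n_k$, the $\mc{D}$-module $H^{N-i}_Z(S)$ is a direct sum of $\dim H^i_c(Z;\C)$ copies of $E$.
\end{lemma}

\begin{proof}
The support of $H^b_Z(S)$ is $\GL$-stable of dimension at most $N-b$, and every non-zero orbit has dimension at least $\max_kn_k$. Hence for $b\geq N-i$ this holonomic module is supported at the origin, and is a finite sum of copies of $E$. Consider the spectral sequence
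\[
E_2^{a,b}=H^a_{\mathrm{dR}}(H^b_Z(S))\Longrightarrow H^{a+b}_Z(V;\C)\cong H_c^{2N-a-b}(Z;\C)^*,\qquad 0\leq a\leq N .
\]
The de Rham cohomology of $E$ is $\C$, placed in degree $N$. So the rows $b\geq N-i$ are concentrated in the column $a=N$. It follows that $E_2^{N,N-i}$ is the only term of total degree $2N-i$, and that no non-zero differential enters or leaves it.
\end{proof}

\subsection{Changing the format}

\begin{lemma}\label{lem:degree}
Let $f$ be a non-zero polynomial of degree at most $\delta$ on $L\oo U_1\oo\cdots\oo U_e$, where $\dim U_i\geq\delta$. Then $f$ is non-zero on $L\oo U_1'\oo\cdots\oo U_e'$ for some $\delta$-dimensional subspaces $U_i'\subset U_i$.
\end{lemma}

\begin{proof}
Choose bases. A monomial occurring in $f$ involves at most $\delta$ basis vectors of each $U_i$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $Z\subset W\oo C$ be closed and $\GL(C)$-stable. Let $C'\subset C$ have dimension $n$, and put $Z^-=Z\cap(W\oo C')$. Then $H^i_c(Z\setminus Z^-)=0$ for $i\leq2n$. In particular $H^i_c(Z)\cong H^i_c(Z^-)$ for $i<2n$. Over $\C$ the same holds with complex coefficients.
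\end{lemma}

\begin{proof}
By induction we may assume $\dim C=n+1$. Write a point of $Z\setminus Z^-$ as a tuple $(w_1,\dots,w_n,w_{n+1})$ of vectors in $W$, with $w_{n+1}\neq0$. Filter this set by the position of the first non-zero coordinate of $w_{n+1}$. Fix a layer, and let $\lambda$ be the corresponding coordinate. The layer is stable under the subgroup of $\GL(C)$ that rescales $w_{n+1}$ and adds multiples of it to the other vectors. The map $(\lambda(w_1),\dots,\lambda(w_{n+1}))$ from the layer to $\mathbb{A}^n\times\mathbb{G}_m$ is equivariant, and the subgroup acts simply transitively on the target. So the layer has $\mathbb{A}^n\times\mathbb{G}_m$ as a direct factor. The K\"unneth formula gives the vanishing.
\end{proof}

We use this as follows. Suppose that $n_k\geq c\geq 2p$. Replace $V_k$ by a subspace of dimension $p\lfloor n_k/p\rfloor$, and $Z$ by its intersection with the smaller space of hypermatrices. The new dimension is divisible by $p$ and is greater than $c/2$. So $H^i_c(Z)$ does not change for $i\leq c$. We call this \emph{rounding} the side $V_k$.

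\subsection{The Heisenberg group}\label{sec:heis}
Let $\Gamma$ be the group of order $p^3$ generated by elements $x,y,z$ of order $p$, with $z$ central and $yx=zxy$. Put $\Pi=\Gamma/\langle z\rangle\cong(\mathbb{Z}/p)^2$. A representation of $\Gamma$, or a $\Gamma$-equivariant vector bundle on a $\Pi$-space, has \emph{weight} $\omega$ if $z$ acts on it by $\zeta^\omega$. For $p\nmid\omega$ there is a unique irreducible representation $H_\omega$ of weight $\omega$. It has a basis $(v_a)_{a\in\mathbb{Z}/p}$ with
\[
x v_a=v_{a+1},\qquad y v_a=\zeta^{\omega a}v_a .
\]
By uniqueness, $H_\omega\oo\chi\cong H_\omega$ for every character $\chi$ of $\Pi$. Over $\C$ this representation is unitary, and every non-central element of $\Gamma$ has trace zero on it.

Let $s,t\in H^2(\Pi)$ be the first Chern classes of two characters that generate the character group of $\Pi$. They generate a polynomial subring of $H^*(\Pi)$. Therefore the class
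\[
\theta=s^pt-st^p\in H^{2p+2}(\Pi)
\]
is not nilpotent. This class is familiar from the cohomology of $B\mathrm{PGL}_p$ \cite{Vis}, and the next lemma is an instance of the relation between the period and the index of a Brauer class (cf.\ \cite{AW}). We give a direct proof.

\begin{lemma}\label{lem:theta}
Suppose that a $\Pi$-space $X$ carries a $\Gamma$-equivariant vector bundle of rank $h$ and weight $\omega$, with $p\nmid h\omega$. Then $\theta=0$ in $H^*_\Pi(X)$.
\end{lemma}

\begin{proof}
The determinant $\mc{L}$ of the bundle has weight $h\omega$. So $\mc{F}=H_{h\omega}\oo\mc{L}^{-1}$ is a $\Pi$-equivariant bundle of rank $p$, and $\mc{F}\oo\chi\cong\mc{F}$ for every character $\chi$ of $\Pi$. Put $\eta=c_1(\chi)$. Comparing the top Chern classes of $\mc{F}\oo\chi^a$ and $\mc{F}$ gives
\[
\sum_{i=1}^p a^i\,c_{p-i}(\mc{F})\,\eta^i=0\qquad\text{for all }a\in\F_p^\times .
\]
Divide by $a$ and sum over $a$. Only the terms $i=1$ and $i=p$ survive, so $\eta^p=-c_{p-1}(\mc{F})\,\eta$. Applying this to $\eta=s$ and to $\eta=t$ gives $s^pt=st^p$.
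\end{proof}

We write $H^*_{c,\Pi}(X)=H^*(\Pi,R\Gamma_c(X))$, which is a module over $H^*_\Pi(X)$. The spectral sequence with terms $H^a(\Pi,H^b_c(X))$ shows that
\begin{equation}\label{eq:HS}
H^i_c(X)=0\ \text{ for all } i\leq j\quad\Longrightarrow\quad H^j_{c,\Pi}(X)=0 .
\end{equation}
The following nilpotence argument is of the kind used in \cite{Qui,FH}.

\begin{lemma}\label{lem:nilp}
Let $Z$ be a $\Pi$-space and $Z'\subset Z$ a closed $\Pi$-stable subset. Suppose that $Z\setminus Z'$ has a $\Pi$-stable filtration of length $K$, such that $\theta=0$ in $H^*_\Pi(X)$ for each layer $X$. Suppose that there is $u\in H^j_{c,\Pi}(Z')$ with $\theta^Ku\neq0$. Then
\[
H^i_c(Z)\neq0\qquad\text{for some } i\leq j+K(2p+2).
\]
If $Z'$ is a point, we can take $j=0$ and $u=1$.
\end{lemma}

\begin{proof}
The class $\theta$ annihilates $H^*_{c,\Pi}(X)$ for each layer $X$. By the long exact sequences of the filtration, $\theta^K$ annihilates $H^*_{c,\Pi}(Z\setminus Z')$. Hence the connecting map $H^*_{c,\Pi}(Z')\to H^{*+1}_{c,\Pi}(Z\setminus Z')$ sends $\theta^Ku$ to zero. So $\theta^Ku$ lifts to a non-zero class in $H^*_{c,\Pi}(Z)$. Now apply \eqref{eq:HS}.
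\end{proof}

\section{Local cohomology on $a\times b\times n$ hypermatrices}\label{sec:abn}

Let $A$ and $B$ be Hermitian spaces of dimensions $a,b\geq1$. Put $W=A\oo B$ and $w=ab$. Let $Z\subset W\oo U$ be a non-empty proper closed cone that is stable under $\GL(A)\times\GL(B)$, where $U$ is any vector space. We attach to it the set of subspaces
\begin{equation}\label{eq:K}
\mc{K}=\{L\subset W\mid L\oo U\subset Z\}.
\end{equation}
This set is stable under $\GL(A)\times\GL(B)$ and under passing to subspaces. It is closed in each Grassmannian, contains $0$, and does not contain $W$. For a vector space $C$ and $T\in W\oo C$, let $L(T)$ be the image of $T\colon C^*\to W$. Define the closed subvariety
\[
Z_{\mc{K}}(C)=\bigcup_{L\in\mc{K}}L\oo C=\{T\in W\oo C\mid L(T)\in\mc{K}\}.
\]
If $Z$ is stable under $\GL(U)$, then $Z=Z_{\mc{K}}(U)$, because $\End(U)\cdot T=L(T)\oo U$.

Let $\mc{P}$ be the cone of positive semidefinite operators on $W$ whose image lies in $\mc{K}$. Let $\mc{B}\subset\mc{P}$ be the compact semialgebraic subset where the trace is $1$. This is a model for the topological order complex of $\mc{K}\setminus\{0\}$, in the sense of \cite{Vas}. This section is devoted to the following result.

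\begin{theorem}\label{thm:abn}
Let $Z\subset A\oo B\oo C$ be a variety of hypermatrices, with $\dim C=n$. Then
\[
\lcd(Z)\geq abn-a^2b^2+1 .
\]
For $i<n$, the module $H^{abn-i}_Z(S)$ is a direct sum of $\dim\widetilde{H}^{i-1}(\mc{B};\C)$ copies of $E$.
\end{theorem}

By \cite{BS}, the bound is attained for $n\geq ab$ by the tensors with $L(T)\neq W$. As another example, for the rank one tensors of format $2\times2\times n$ we have $\mc{B}=\PP^1\times\PP^1$. For large $n$ this gives $E^{\oplus2}$ in degree $4n-3$ and $E$ in degree $4n-5$, as in \cite{LP}.

The main point is the next proposition. After passing to the fixed points of a torus, its proof is Yao's proof that monotone properties of bipartite graphs are evasive \cite{Yao}, which builds on \cite{KSS}.

\begin{prop}\label{prop:yao}
There is $j<w^2$ such that $H^j_c(Z_{\mc{K}}(C))\neq0$ whenever $\dim C\geq w$. This holds with coefficients in $\C$ and in every $\F_p$.
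\end{prop}

\begin{proof}
View elements of $W\oo C$ as matrices with $w$ rows. The proper map
\begin{equation}\label{eq:moment}
Z_{\mc{K}}(C)\longrightarrow\mc{P},\qquad T\longmapsto TT^*
\end{equation}
has the proper continuous section $\rho\mapsto(\rho^{1/2}\ \ 0)$. So $H^j_c(\mc{P})=\widetilde{H}^{j-1}(\mc{B})$ is a direct summand of $H^j_c(Z_{\mc{K}}(C))$. The cone $\mc{P}$ consists of singular Hermitian operators, so its real dimension is less than $w^2$. By universal coefficients, it is enough to show that the reduced rational cohomology of $\mc{B}$ is non-zero.

Suppose that $\mc{B}$ is rationally acyclic. The compact diagonal torus of $\GL(A)\times\GL(B)$ acts on $\mc{B}$ by conjugation, with finitely many orbit types. Hence its fixed set $\Delta$ is rationally acyclic \cite[Chapter III, Section 10]{Bre}. The weights of $W$ are distinct, so $\Delta$ consists of the diagonal operators in $\mc{B}$. It is the simplicial complex whose faces are the subsets of $\{1,\dots,a\}\times\{1,\dots,b\}$ that span a member of $\mc{K}$.

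A cyclic permutation of the basis of $B$ acts simplicially on $\Delta$. Its Lefschetz number is $1$, so its fixed set has reduced Euler characteristic $0$. Let $r$ be the largest dimension of a subspace $A'\subset A$ with $A'\oo B\in\mc{K}$, so that $0\leq r<a$. The fixed set consists of the operators $\rho\oo1_B$ of trace $1$, with $\rho$ diagonal and positive semidefinite of rank at most $r$. This is the $(r-1)$-skeleton of a simplex with $a$ vertices. Its reduced Euler characteristic is $(-1)^{r-1}\binom{a-1}{r}\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abn}]
The inequality is trivial for $n<ab$. For $n\geq ab$ it follows from Proposition \ref{prop:yao} and Lemma \ref{lem:criterion}.

For the second assertion, by Lemma \ref{lem:top} we must show that $H^i_c(Z_{\mc{K}}(C);\C)\cong H^i_c(\mc{P};\C)$ for $i<n$. By Lemma \ref{lem:stable}, we may enlarge $C$ as much as we like while keeping $i$ and $\mc{K}$ fixed. The fibers of \eqref{eq:moment} are complex Stiefel manifolds, which are $2(\dim C-w)$-connected. So the Leray spectral sequence gives the isomorphism.
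\end{proof}

\section{Arithmetic rank over the complex numbers}\label{sec:complex}

We now come to the main theorem. For $m\geq1$ put
\[
c_0(m)=2^{d+1}(m^2+m)^{2d-2}.
\]

\begin{theorem}\label{thm:main}
Let $Z\subset V$ be a variety of hypermatrices over $\C$. Then $\ara(Z)\geq N-c$ in each of the following cases.
\begin{enumerate}
\item $Z$ omits a hypermatrix of size $m$, $c=c_0(m)$, and all $n_i\geq c$.
\item $Z$ is the zero set of polynomials of degree at most $\delta$, $c=c_0(\delta)^{36}$, and either $d\leq3$ or at most two of the $n_i$ are less than $c$.
\item All elements of $Z$ have slice rank at most $r$, where $r\geq d$, $c=4dr^2$, and all $n_i\geq c$.
\item All elements of $Z$ have rank at most $r$ as maps $V_1^*\to V_2\oo\cdots\oo V_d$, where $r\geq2$, $c=4r^2$, and $n_1,n_2\geq c$.
\end{enumerate}
\end{theorem}

Part (4) applies to $\sigma_r$. For matrices of rank $\leq r$ the exact constant is $r^2+2r$ \cite{BS}, so quadratic growth in $r$ is necessary in (3) and (4). We do not know whether the condition on the format in (2) can be dropped for $d\geq4$.

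Parts (1) and (2) are consequences of the following proposition, in which the short sides are collected into $W=A\oo B$. As before $w=\dim W$, and $A$ or $B$ may be one-dimensional.

\begin{prop}\label{prop:key}
Let $U=U_1\oo\cdots\oo U_e$ with $e\geq2$. Let $Z\subset A\oo B\oo U_1\oo\cdots\oo U_e$ be a variety of hypermatrices, and define $\mc{K}$ by \eqref{eq:K}. Let $m\geq1$ and
\[
c=2^{e+1}w^5(m^2+m)^{2e-2}.
\]
Assume that $\dim U_i\geq c$ for all $i$, and that
\begin{equation}\label{eq:omit}
L\oo U_1'\oo\cdots\oo U_e'\not\subset Z\qquad\text{whenever } L\notin\mc{K}\text{ and }\dim U_1'=\cdots=\dim U_e'=m .
\end{equation}
Then $H^i_c(Z;\F_p)\neq0$ for some prime $p$ and some $i\leq c$. In particular, $\ara(Z)\geq\dim(W\oo U)-c$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
Part (1) is the case $w=1$, $e=d$ of the proposition.

In part (2), Lemma \ref{lem:degree} shows that \eqref{eq:omit} holds with $m=\delta$ in each application below. Write $c_0=c_0(\delta)$, and order the sides so that $n_1\leq\cdots\leq n_d$. If $n_1\geq c_0$, we use (1). So assume that $n_1<c_0$.

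If $d=2$, then Theorem \ref{thm:abn} with $b=1$ gives $\ara(Z)\geq N-c_0^2$. If $d\geq3$ and $n_2\geq c_0^6$, we apply the proposition with $W=V_1$. Its constant is at most $c_0w^5\leq c_0^6$. In the remaining case we take $W=V_1\oo V_2$, so that $w<c_0^7$. For $d=3$, Theorem \ref{thm:abn} gives $\ara(Z)\geq N-c_0^{14}$. For $d\geq4$ we have $n_3\geq c_0^{36}\geq c_0w^5$, and the proposition applies.
\end{proof}

\subsection{Spectra of flattenings}
Give each $U_i$ a Hermitian inner product. For $I\subset[e]=\{1,\dots,e\}$ write $U_I=\bigotimes_{i\in I}U_i$. Let $R\subset U$ be a subspace with orthonormal basis $T_1,\dots,T_\ell$. Viewing each $T_\alpha$ as a matrix whose rows are indexed by an orthonormal basis of $U_I$, put
\[
\rho_I(R)=\sum_{\alpha=1}^{\ell}T_\alpha T_\alpha^*\in\End(U_I).
\]
This is the partial trace of the orthogonal projection onto $R$. It is positive semidefinite of trace $\ell$. It depends continuously on $R$, and is equivariant for the unitary groups of the $U_i$.

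The next lemma is a metric form of the principle that tensors of high rank specialize to all small tensors \cite{BDE,KZ}. It is proved by a fourth moment computation of the kind that occurs in \cite{NP}.

\begin{lemma}\label{lem:spectra}
Suppose that for every $I$ with $1\in I\subsetneq[e]$, the largest eigenvalue of $\rho_I(R)$ has multiplicity greater than $\ell^2(m^2+m)^{e-1}$. Then for any $T_1',\dots,T_\ell'\in(\C^m)^{\oo e}$ there are linear maps $g_i\colon U_i\to\C^m$ with $(g_1\oo\cdots\oo g_e)T_\alpha=T_\alpha'$ for all $\alpha$.
\end{lemma}

\begin{proof}
Put $\mu=(m^2+m)^{e-1}$ and $\rho_I=\rho_I(R)$. For $I$ as in the statement, the largest eigenvalue of $\rho_I$ is less than $1/(\ell\mu)$. Hence $\tr(\rho_I^2)<1/\mu$.

For $2\leq i\leq e$ let $g_i=(\phi_{i,1},\dots,\phi_{i,m})$, where the $\phi_{i,j}\in U_i^*$ are independent standard complex Gaussian vectors. For $\mathbf{j}=(j_2,\dots,j_e)\in[m]^{e-1}$ put
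\[
v_{\alpha,\mathbf{j}}=T_\alpha(-,\phi_{2,j_2},\dots,\phi_{e,j_e})\in U_1 .
\]
It is enough to show that these $\ell m^{e-1}$ vectors are linearly independent for some choice of the $\phi_{i,j}$, since $g_1$ can then be prescribed on them freely.

Let $G$ be their Gram matrix. Its expectation $\mathbb{E}G$ is the identity matrix. Fix $i$, and write $\phi_j(a)$ for the coordinates of $\phi_{i,j}$. Wick's formula gives
\[
\sum_{j,j'=1}^m\mathbb{E}\Big[\phi_j(a)\,\ol{\phi_{j'}(b)}\;\ol{\phi_j(a')}\,\phi_{j'}(b')\Big]
=m\,\delta_{ab}\delta_{a'b'}+m^2\,\delta_{aa'}\delta_{bb'} .
\]
Insert this, for each $i\geq2$, into the expansion of the squared Frobenius norm $\|G\|^2$. Let $J\subset\{2,\dots,e\}$ be the set of $i$ for which the second summand is chosen, and let $I=[e]\setminus J$. The resulting term is $m^{e-1+|J|}$ times
\[
\sum_{\alpha,\beta}\ \sum_{\mathbf{x},\mathbf{x}',\mathbf{a},\mathbf{b}}T_\alpha(\mathbf{x},\mathbf{a})\,\ol{T_\alpha(\mathbf{x}',\mathbf{a})}\;T_\beta(\mathbf{x}',\mathbf{b})\,\ol{T_\beta(\mathbf{x},\mathbf{b})}=\tr(\rho_I^2).
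\]
Here $\mathbf{x},\mathbf{x}'$ index a basis of $U_I$, and $\mathbf{a},\mathbf{b}$ index a basis of $U_J$. The term $J=\emptyset$ equals $\ell m^{e-1}=\|\mathbb{E}G\|^2$. Therefore
\[
\mathbb{E}\|G-1\|^2=\sum_{J\neq\emptyset}m^{e-1+|J|}\tr(\rho_{[e]\setminus J}^2)<\frac{m^{e-1}(1+m)^{e-1}}{\mu}=1 .
\]
So $\|G-1\|<1$ for some choice of the $\phi_{i,j}$, and then $G$ is invertible.
\end{proof}

\subsection{The case of at least two long sides}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $k=w^2(m^2+m)^{e-1}$, so that $k\geq e$ and $c=2^{e+1}wk^2$. Choose a prime $p$ with $k<p<2k$, and round all the sides $U_i$. Their dimensions are now divisible by $p$ and greater than $c/2\geq4wk^2$. By \eqref{eq:omit}, the set $\mc{K}$ has not changed.

Let $\Gamma$ act unitarily on $U_1$ as a sum of copies of $H_{1-e}$, on $U_2,\dots,U_e$ as sums of copies of $H_1$, and trivially on $W$. The weights add up to zero, so $\Pi$ acts on $W\oo U$. It preserves $Z$ and the closed subset $Z'=Z_{\mc{K}}(U)$. We check the two hypotheses of Lemma \ref{lem:nilp}.

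\smallskip

\emph{The class $u$.} Every non-trivial element of $\Pi$ has trace zero on $U$, so $\dim U^\Pi=\dim U/p^2\geq w^2$. Put $Z''=Z_{\mc{K}}(U^\Pi)$. By Proposition \ref{prop:yao}, there is a non-zero class $u''\in H^j_c(Z'')$ with $j<w^2$. Since $\Pi$ acts trivially on $Z''$, we have
\[
H^*_{c,\Pi}(Z'')=H^*(\Pi)\oo H^*_c(Z''),
\]
and no power of $\theta$ annihilates $1\oo u''$. The variety $Z'$ is stable under all of $\GL(U)$. So Lemma \ref{lem:stable} and \eqref{eq:HS} give $H^{j+1}_{c,\Pi}(Z'\setminus Z'')=0$. Hence $1\oo u''$ lifts to a class $u\in H^j_{c,\Pi}(Z')$, and no power of $\theta$ annihilates $u$.

\smallskip

\emph{The filtration.} First filter $Z\setminus Z'$ by $\ell=\dim L(T)\in\{1,\dots,w\}$, and let $X$ be the layer with a given value of $\ell$. For $T\in X$, let $R(T)\subset U$ be the image of $T\colon W^*\to U$. It has dimension $\ell$ and depends continuously on $T$. If $T_1,\dots,T_\ell$ is an orthonormal basis of $R(T)$, then $T=\sum_\alpha w_\alpha\oo T_\alpha$ for a basis $w_1,\dots,w_\ell$ of $L(T)$.

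Suppose that $R(T)$ satisfied the hypothesis of Lemma \ref{lem:spectra}. Since $Z$ is stable under $\prod_i\End(U_i)$, it would contain $L(T)\oo U_1'\oo\cdots\oo U_e'$ with $\dim U_i'=m$. This contradicts \eqref{eq:omit}, because $L(T)\notin\mc{K}$. So for some $I$ with $1\in I\subsetneq[e]$, the largest eigenvalue of $\rho_I(R(T))$ has multiplicity at most $k$.

Write $\lambda_1\geq\lambda_2\geq\cdots$ for the eigenvalues of a Hermitian operator, and note that $k<\dim U_I$. We have shown that $X$ is covered by the $\Pi$-stable open sets
\[
X_{I,h}=\{T\in X\mid\lambda_h(\rho_I(R(T)))>\lambda_{h+1}(\rho_I(R(T)))\},\qquad 1\in I\subsetneq[e],\quad1\leq h\leq k .
\]
On $X_{I,h}$, the eigenvectors for $\lambda_1,\dots,\lambda_h$ span a $\Gamma$-equivariant subbundle of $X_{I,h}\times U_I$. It has rank $h$ and weight $|I|-e$, and neither number is divisible by $p$. By Lemma \ref{lem:theta}, $\theta$ vanishes on $X_{I,h}$, and hence on each of its $\Pi$-stable locally closed subsets. Removing these open sets one at a time, we get a filtration of $Z\setminus Z'$ of length $K=w(2^{e-1}-1)k$, with $\theta=0$ on each layer.

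\smallskip

Since $2p+2\leq4k$, Lemma \ref{lem:nilp} gives $H^i_c(Z)\neq0$ for some
\[
i\leq w^2+4kK=w^2+(2^{e+1}-4)wk^2\leq c .
\]
The bound on the arithmetic rank follows from Lemma \ref{lem:criterion}, applied in the original format.
\end{proof}

\subsection{The case of bounded slice rank}
Here the required bundles can be found directly.

\begin{proof}[Proof of Theorem \ref{thm:main}(3) and (4)]
Choose a prime $p$ with $r<p<2r$, so that $2p+2\leq4r$.

For (3), round all sides. Let $\Gamma$ act unitarily on $V_1$ by copies of $H_{1-d}$ and on the other sides by copies of $H_1$. Let $T\in Z$ have norm $1$, and choose subspaces $A_i$ as in the definition of slice rank. Let $P_i$ be the orthogonal projection onto $A_i$, acting on the $i$-th factor of $V$. These projections commute, and $\prod_i(1-P_i)T=0$. Therefore
\[
1\leq\sum_i\|P_iT\|^2\leq\sum_i\dim A_i\cdot\lambda_1(\rho_{\{i\}}(\C T)).
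\]
So for some $i$ the largest eigenvalue of $\rho_{\{i\}}(\C T)$ is at least $1/r$, and its multiplicity is at most $r$. As above, $Z\setminus\{0\}$ is covered by $dr$ open $\Pi$-stable sets. Each carries a bundle of rank between $1$ and $r$, and of weight $1$ or $1-d$. We conclude by Lemmas \ref{lem:theta}, \ref{lem:nilp} and \ref{lem:criterion}, with $Z'=\{0\}$ and $K=dr$.

For (4), round only $V_1$ and $V_2$. Let $\Gamma$ act on $V_1$ by copies of $H_{-1}$, on $V_2$ by copies of $H_1$, and trivially on the other sides. Filter $Z\setminus\{0\}$ by the rank $h\in\{1,\dots,r\}$ of $T\colon(V_2\oo\cdots\oo V_d)^*\to V_1$. On each layer the image of this map is a bundle of rank $h$ and weight $-1$. The same lemmas apply with $K=r$.
\end{proof}

\section{Arithmetic rank in arbitrary characteristic}\label{sec:anychar}

In this section $\Bbbk$ is any algebraically closed field. Eigenspaces of Hermitian operators are no longer available, and we use algebraic cycles in their place.

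\begin{theorem}\label{thm:anychar}
Let $Z\subset V$ be a variety of hypermatrices whose elements have geometric rank at most $r$, where $r\geq1$. Put $c=8d^{2r}$. If all $n_i\geq c$, then $\ara(Z)\geq N-c$.
\end{theorem}

Together with the next lemma, this proves \eqref{eq:main} over $\Bbbk$. That some bound of this kind holds also follows from \cite{CY}.

\begin{lemma}\label{lem:GR}
If $Z$ omits a hypermatrix of size $m$, then every $T\in Z$ has geometric rank less than $M=m^{d-1}$.
\end{lemma}

\begin{proof}
Let $\Phi=\prod_{i\geq2}(V_i^*)^m$. For $\phi\in\Phi$, the $M$ vectors $v_{\mathbf{j}}(\phi)=T(-,\phi_{2,j_2},\dots,\phi_{d,j_d})$ are linearly dependent, since otherwise $T$ would specialize to every hypermatrix of size $m$. So the variety
\[
\Big\{(\phi,[\beta])\in\Phi\times\PP^{M-1}\ \Big|\ \sum_{\mathbf{j}}\beta_{\mathbf{j}}v_{\mathbf{j}}(\phi)=0\Big\}
\]
surjects onto $\Phi$. Hence one of its fibers over $\PP^{M-1}$ has codimension less than $M$ in $\Phi$. The fibers are cones, so the set of $[\beta]$ with this property is closed. It is stable under the torus that rescales the $\phi_{i,j}$, and therefore contains a fixed point. The fixed points are the coordinate points of $\PP^{M-1}$. Over such a point, the codimension of the fiber is the geometric rank of $T$.
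\end{proof}

For the rest of the section we assume the hypotheses of Theorem \ref{thm:anychar}. By Bertrand's postulate there are two primes between $d^r$ and $4d^r$. Let $p$ be one of them that is invertible in $\Bbbk$. Round all sides, so that $p\mid n_i$ and $n_i>4d^{2r}>rp$. Let $\Gamma$ act on $V_1$ by copies of $H_{1-d}$ and on the other sides by copies of $H_1$. Then $\Pi$ acts on $Z$ and on
\[
\PP=\PP(V_2^*)\times\cdots\times\PP(V_d^*).
\]

\subsection{A family of cycles}
For $T\in Z\setminus\{0\}$, let $Y_T\subset\PP$ be the subscheme defined by $T(-,y_2,\dots,y_d)=0$. Since $n_i>r$, its codimension $j(T)$ is the geometric rank of $T$. Thus $1\leq j(T)\leq r$. Let $[Y_T]$ be the cycle formed by its components of codimension $j(T)$, with their multiplicities. We use the same notation for geometric points $T$ of $Z\setminus\{0\}$.

The class of an effective cycle on $\PP$ is a polynomial in the hyperplane classes $h_2,\dots,h_d$ with non-negative coefficients. We call the sum of these coefficients its \emph{degree}. It is positive for a non-zero effective cycle. Let $\gamma(T)$ be the degree of $[Y_T]$. The scheme $Y_T$ is contained in the complete intersection of $j(T)$ general combinations of its equations, which has class $(h_2+\cdots+h_d)^{j(T)}$. Hence
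\begin{equation}\label{eq:bezout}
1\leq\gamma(T)\leq(d-1)^{j(T)}<p .
\end{equation}

\begin{lemma}\label{lem:cycles}
The level sets of $(j(T),\gamma(T))$ are the layers of a $\Pi$-stable filtration of $Z\setminus\{0\}$, of length at most $d^r$. If $X$ is the layer with invariants $(j,\gamma)$, then there is a class $\xi\in H^{2j}_\Pi(X\times\PP)$ whose restriction to each $\{T\}\times\PP$ is the class of $[Y_T]$.
\end{lemma}

\begin{proof}
The invariants are constructible by generic flatness. Consider a map from the spectrum of a discrete valuation ring to $Z\setminus\{0\}$, with geometric generic point $T$ and geometric special point $T_0$. Let $Y'$ be the flat closure of the generic fiber of the family of subschemes. Its geometric special fiber $Y_0'$ has the same multigraded Hilbert polynomial as $Y_T$, and it is a closed subscheme of $Y_{T_0}$. So $j(T_0)\leq j(T)$. If equality holds, then $[Y_{T_0}]-[Y_0']$ is effective, so $\gamma(T_0)\geq\gamma(T)$. If both invariants agree, then
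\begin{equation}\label{eq:limit}
[Y_0']=[Y_{T_0}].
\end{equation}
Every specialization of points is realized by a discrete valuation ring. Hence $(-j,\gamma)$ is upper semicontinuous for the lexicographic order, and this gives the filtration. By \eqref{eq:bezout} its length is at most $\sum_{j=1}^r(d-1)^j\leq d^r$.

Fix a layer $X$. Let $Y\subset X\times\PP$ be the total space of the family, let $f\colon Y\to X$ be the projection, and let $q=\dim\PP-j$ be the dimension of its fibers. Integration over $[Y_T]$ defines a functional $\tau_T$ on each stalk $H^{2q}(Y_T)$ of $R^{2q}f_*\F_p$. We claim that these functionals come from a morphism of sheaves
\[
\tau\colon R^{2q}f_*\F_p\longrightarrow\F_p .
\]
Let $\alpha$ be a section over an \'etale $X$-scheme of finite type. We must show that the function $T\mapsto\tau_T(\alpha_T)$ is locally constant. It is enough to show that it is constant under specialization, so we pull back to a discrete valuation ring. The flat family $Y'$ has a trace morphism. This morphism commutes with base change, and on geometric fibers it is integration over the $q$-dimensional cycle \cite[Expos\'e XVIII, 2.9 and 2.10]{SGA4}. The trace of $\alpha|_{Y'}$ is a section of the constant sheaf $\F_p$. By \eqref{eq:limit}, its values at the two points are $\tau_T(\alpha_T)$ and $\tau_{T_0}(\alpha_{T_0})$. So these agree, which proves the claim.

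Duality for the smooth proper map $X\times\PP\to X$ gives
\[
H^a_Y(X\times\PP)=\Hom\big(Rf_*\F_p,\ \F_p[a-2\dim\PP]\big).
\]
The complex $Rf_*\F_p$ has cohomology in degrees at most $2q$. So this group vanishes for $a<2j$, and equals $\Hom(R^{2q}f_*\F_p,\F_p)$ for $a=2j$. By the Hochschild--Serre spectral sequence, $H^{2j}_{Y,\Pi}(X\times\PP)=H^{2j}_Y(X\times\PP)^\Pi$. The morphism $\tau$ is $\Pi$-invariant, so it defines an element of this group. Let $\xi$ be its image in $H^{2j}_\Pi(X\times\PP)$. On the fiber over $T$, pairing with $\xi$ is integration over $[Y_T]$, as required.
\end{proof}

\subsection{Vanishing of $\theta$ on the layers}

\begin{proof}[Proof of Theorem \ref{thm:anychar}]
Let $X$ and $\xi$ be as in Lemma \ref{lem:cycles}. We show that $\theta=0$ in $H^*_\Pi(X)$. Since $1\leq j<p$, there are integers $1\leq\nu<p$ and $1\leq\kappa\leq j$ with $j\nu+1=\kappa p$. Put $Q=H_{-1}^{\oplus\kappa}$. Since $n_i>rp$, this representation embeds in each of $V_2^*,\dots,V_d^*$. We get a $\Pi$-equivariant diagonal map $\PP(Q)\to\PP$, under which every $h_i$ pulls back to the hyperplane class $h$.

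Let $\xi'$ be the pullback of $\xi$ to $X\times\PP(Q)$. It restricts to $\gamma h^j$ on each fiber of the projection $\pi\colon X\times\PP(Q)\to X$. These fibers have dimension $j\nu$. So the pushforward $\pi_*(\xi'^{\,\nu})\in H^0_\Pi(X)$ is the constant $\gamma^\nu$, which is non-zero in $\F_p$ by \eqref{eq:bezout}. The tautological line bundle on $\PP(Q)$ has weight $-1$, so $\pi^*\theta=0$ by Lemma \ref{lem:theta}. The projection formula gives
\[
\gamma^\nu\,\theta=\pi_*(\xi'^{\,\nu}\cdot\pi^*\theta)=0 .
\]

Now apply Lemma \ref{lem:nilp} with $Z'=\{0\}$ and $K\leq d^r$. We get $H^i_c(Z)\neq0$ for some $i\leq d^r(2p+2)\leq8d^{2r}$. This group is not affected by rounding, so Lemma \ref{lem:criterion} finishes the proof.
\end{proof}

\section{Local cohomology with support in secant varieties}\label{sec:secant}

The classes found in Sections \ref{sec:complex} and \ref{sec:anychar} might come from torsion, in which case complex $\mc{D}$-modules would not see them. For secant varieties we now find rational classes in bounded degree, by a different method.

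Let $r\geq1$. Let $Z^0\subset(\C^r)^{\oo d}$ be a closed $\GL$-stable subset that contains the diagonal tensor $\sum_{a=1}^r v_a^{\oo d}$, where $v_1,\dots,v_r$ is a basis of $\C^r$. In any format with all $n_i\geq r$, put $Z=\GL\cdot Z^0$. This set is closed, because it is the image of a bundle over a product of Grassmannians under a proper map. Its intersection with a smaller such format is the corresponding set in that format.

\begin{theorem}\label{thm:secant}
Put $D=\dim Z^0$ and $c_1=4D+dr(r+1)$. There are integers $c\leq c_1$ and $\lambda\geq1$, depending only on $Z^0$, such that in every format with all $n_i>c_1$ we have
\[
\lcd(Z)=N-c,\qquad H^{N-c}_Z(S)\cong E^{\oplus\lambda}.
\]
In particular this holds for $Z=\sigma_r$, with $c_1\leq6dr^2$.
\end{theorem}

For a complex variety $X$, let $P(X)=\sum_{i,\nu}(-1)^i\dim\mathrm{gr}^W_\nu H^i_c(X;\C)\,x^\nu$ be its virtual Poincar\'e polynomial. It is additive and multiplicative, and has degree at most $2\dim X$. Put $q=x^2$ and $(q)_k=(1-q)\cdots(1-q^k)$. For $\mathbf{k}\in\{0,\dots,r\}^d$, let $Y_{\mathbf{k}}$ be the set of tensors in $Z^0\cap(\C^{k_1}\oo\cdots\oo\C^{k_d})$ that lie in no smaller tensor product of subspaces. Consider the rational function
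\[
F(x)=\sum_{\mathbf{k}}\frac{P(Y_{\mathbf{k}})}{(q)_{k_1}\cdots(q)_{k_d}} .
\]

\begin{lemma}\label{lem:pole}
The function $F$ has a pole of order $(d-1)r$ at $x=1$. In particular, it is non-zero.
\end{lemma}

\begin{proof}
Partition $Y_{\mathbf{k}}$ according to the set $\Sigma\subset\prod_i[k_i]$ of positions of the non-zero entries. Let $\varrho$ be the dimension of the span of the torus weights of these positions. The image of the diagonal torus in $(\C^*)^\Sigma$ is a subtorus of dimension $\varrho$, and hence a direct factor. So the piece of $Y_{\mathbf{k}}$ indexed by $\Sigma$ has $(\C^*)^\varrho$ as a direct factor. Its contribution to $F$ therefore has a pole of order at most $\sum_ik_i-\varrho$ at $x=1$.

If the piece is non-empty, then $\Sigma$ projects onto each $[k_i]$. So $\varrho\geq\max_ik_i$, and the order of the pole is at most $(d-1)r$. Equality requires $k_1=\cdots=k_d=\varrho=r$. In that case the span of the weights projects isomorphically onto each factor $\mathbb{Q}^r$, so $\Sigma$ projects bijectively onto each $[r]$. There are $(r!)^{d-1}$ such sets $\Sigma$. Every tensor with such a support is equivalent to the diagonal tensor, and so lies in $Y_{(r,\dots,r)}$. These pieces contribute $(r!)^{d-1}(q-1)^r/(q)_r^d$, which has a pole of order exactly $(d-1)r$.
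\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:secant}]
By Lemma \ref{lem:pole}, $(q)_r^dF$ is a non-zero polynomial in $x$ of degree at most $2D+dr(r+1)$. So the order $\nu$ of $F$ at $x=0$ is at most $2D+dr(r+1)$.

Stratify $Z$ by the ranks $\mathbf{k}$ of its $d$ flattenings. Each stratum is a bundle with fiber $Y_{\mathbf{k}}$ over $\prod_i\mathrm{Gr}(k_i,n_i)$, and this bundle is trivial over products of Schubert cells. Thus $Z$ has a filtration with layers of the form $\mathbb{A}^a\times Y_{\mathbf{k}}$, and
\[
P(Z)=\sum_{\mathbf{k}}P(Y_{\mathbf{k}})\prod_i\binom{n_i}{k_i}_{\!q}\equiv F\pmod{q^{\min_in_i-r+1}}.
\]
In a sufficiently large format it follows that the weight $\nu$ occurs in $H^i_c(Z;\C)$ for some $i$. If $H^i_c(\mathbb{A}^a\times Y_{\mathbf{k}};\C)\neq0$, then $i\leq2a+2D$, and all weights of this group are at least $2a$. Hence $i\leq\nu+2D\leq c_1$.

By Lemma \ref{lem:stable}, the groups $H^i_c(Z;\C)$ with $i\leq c_1$ are the same in all formats with $\min_kn_k>c_1$. Let $c$ be the least degree in which the group is non-zero, and let $\lambda$ be its dimension. The result follows from Lemma \ref{lem:top}. For $\sigma_r$, the set $Z^0$ is the orbit closure of the diagonal tensor, so $D\leq dr^2$.
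\end{proof}

\end{document}
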